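\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fr}{\mathrm{free}}

\begin{document}

\title{Free Convolution Bounds Sums of Randomly Rotated Matrices in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By averaging over one plane rotation at a time, we prove that free convolution gives a one-sided bound on the mean spectrum of $H=\sum_k O_kA_kO_k^T$, where the $A_k$ are arbitrary real symmetric $N\times N$ matrices and the $O_k$ are independent Haar orthogonal matrices. For every $N$ the $R$-transform of the mean eigenvalue density is superadditive. Hence $\langle\Tr f(H)\rangle$ is at least its free value for every operator convex $f$, and the free log-determinant lies between $\langle\log\det\rangle$ and $\log\langle\det\rangle$. We find all cases of equality and give sharp analogues for unitary and permutation matrices.
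\end{abstract}

\maketitle

The study of the eigenvalues of a sum of Hermitian matrices goes back to Weyl \cite{Weyl}, and the full list of possible spectra is now known \cite{Fulton}. If the eigenvectors of the summands are independent and uniformly random, a single answer survives as the size $N$ tends to infinity: the eigenvalue density converges to Voiculescu's free convolution \cite{Voi,NS}. In fields such as wireless communication this limit is routinely applied to matrices of modest size \cite{TV}.

At finite $N$ one would like to know on which side of the truth the free prediction lies. Error estimates for large $N$ \cite{PV,Kar} do not decide this. Inequalities valid for all $N$ are known for two substitutes for the spectrum. Marcus, Spielman and Srivastava \cite{MSS} proved that the $R$-transform is subadditive for the zeros of the average characteristic polynomial. Arizmendi and Johnston \cite{AJ} and Hein\"avaara \cite{Hei} compared free with classical convolution, which describes commuting summands. For the actual eigenvalues of a randomly rotated sum, the sign of the error has to our knowledge remained undetermined. The nearest results concern Gaussian matrices with independent entries, where exact Laguerre formulas are available \cite{BKS,Laguerre}. Here we determine the sign for real symmetric matrices, with no restriction on their size, number or spectra.

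To state the result, let $A_1,\dots,A_d$ be real diagonal $N\times N$ matrices with $N\ge2$, and put
\begin{equation}
H=\sum_{k=1}^d U_kA_kU_k^\dagger .
\end{equation}
The $U_k$ are independent and uniformly distributed on the permutation matrices ($\beta=0$), the orthogonal group ($\beta=1$), or the unitary group ($\beta=2$). For $\beta=1,2$ nothing is lost by taking the $A_k$ diagonal. Brackets $\langle\cdot\rangle$ denote the average over the $U_k$. The spectrum of $H$ always lies in $[\lambda_-,\lambda_+]$, where $\lambda_+$ is the sum of the largest eigenvalues of the $A_k$ and $\lambda_-$ is the sum of the smallest. We write $\rho$ for the mean eigenvalue distribution of $H$, normalized to have mass one.

Let $\mu_k$ be the eigenvalue distribution of $A_k$. The function $x\mapsto N^{-1}\Tr(x-A_k)^{-1}$ decreases from $\infty$ to $0$ as $x$ runs from the largest eigenvalue of $A_k$ to $\infty$. Call its inverse $K_k(g)$, and let $R_k(g)=K_k(g)-1/g$ be the $R$-transform. The free convolution $\mu=\mu_1\boxplus\dots\boxplus\mu_d$ is also supported in $[\lambda_-,\lambda_+]$. For $z>\lambda_+$ we shall compare
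\begin{align}
F_\nu(z)&=\frac1{N\nu}\log\big\langle\det(z-H)^\nu\big\rangle,\\
G_\nu(z)&=F_\nu'(z)=\frac{\langle\det(z-H)^\nu\,\Tr(z-H)^{-1}\rangle}{N\,\langle\det(z-H)^\nu\rangle},\\
F_\fr(z)&=\int\log(z-x)\,d\mu(x),\\
G_\fr(z)&=F_\fr'(z)=\int\frac{d\mu(x)}{z-x}.
\end{align}
At $\nu=0$ we set $F_0=N^{-1}\langle\log\det(z-H)\rangle$, so that $G_0$ is the Cauchy transform of $\rho$. Additivity of the $R$-transform under free convolution \cite{NS} reads
\begin{equation}
z-\frac1{G_\fr(z)}=\sum_k R_k\big(G_\fr(z)\big).\label{free}
\end{equation}
This holds for large $z$, and therefore for all $z>\lambda_+$, since both sides are real analytic there.

Our main result is that, for $\nu=(1-\beta)/2$ and every $z>\lambda_+$,
\begin{align}
z-\frac1{G_\nu(z)}&\ \ge\ \sum_k R_k\big(G_\nu(z)\big),\label{mainR}\\
G_\nu(z)&\ \ge\ G_\fr(z),\label{mainG}\\
F_\nu(z)&\ \le\ F_\fr(z).\label{mainF}
\end{align}
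All three are equalities if at most one $A_k$ is nonscalar, or if $N=2$ and exactly two are nonscalar. In every other case all three are strict for every $z>\lambda_+$.

For the orthogonal group $\nu=0$, so these are statements about $\rho$ itself. In particular, Eq.~\eqref{mainR} says that the $R$-transform of $\rho$ is at least $\sum_kR_k$. We draw four consequences in this case.

First, if $f$ is operator convex on an open interval containing $[\lambda_-,\lambda_+]$, then
\begin{equation}
\frac1N\langle\Tr f(H)\rangle\ \ge\ \int f\,d\mu .\label{conv}
\end{equation}
Indeed, after an affine change of variable we may take the interval to be $(-1,1)$. Then $f$ is an affine function plus $\int_{-1}^1x^2(1-tx)^{-1}dm(t)$, with $m$ a finite positive measure \cite{Bhatia}. The measures $\rho$ and $\mu$ have the same mean and variance, which takes care of the affine part and of $t=0$. For $t\neq0$ the integrand is an affine function of $x$ plus a positive multiple of $1/|z-x|$, with $z=1/t$. Equation~\eqref{mainG} applies to it, with each $A_k$ replaced by $-A_k$ if $t<0$. Thus, for positive definite $A_k$, free probability never overestimates $\langle\Tr H^{-1}\rangle$, and never underestimates $\langle\Tr H^{1/2}\rangle$ or the entropy $-\langle\Tr H\log H\rangle$.

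Second, free convolution lies between the two sides of Jensen's inequality:
\begin{equation}
\langle\log\det(z-H)\rangle\le NF_\fr(z)\le\log\langle\det(z-H)\rangle .\label{sand}
\end{equation}
The left inequality is Eq.~\eqref{mainF}. The right one comes from Ref.~\cite{MSS}, whose results, applied $d-1$ times, show that $\langle\det(z-H)\rangle$ has only real zeros and that their distribution has $R$-transform at most $\sum_kR_k(g)$ for all $g>0$. Taking $g=G_\fr(z)$ gives $G_1(z)\le G_\fr(z)$, which we integrate from $z$ to $\infty$.

Third, the left side of Eq.~\eqref{sand} extends to random spectra. Let $X_1,\dots,X_d$ be independent, bounded, orthogonally invariant real symmetric random matrices, with mean eigenvalue distributions $\rho_k$. For $z>\sum_k\max\operatorname{supp}\rho_k$,
\begin{multline}
\frac1N\Big\langle\log\det\Big(z-\sum_kX_k\Big)\Big\rangle\\
\le\int\log(z-x)\,d(\rho_1\boxplus\dots\boxplus\rho_d)(x).\label{random}
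\end{multline}
To see this, we use the formula of Ref.~\cite{AJ}. For compactly supported laws $\sigma,\kappa$ and $z$ above the sum of their right endpoints, $\int\log(z-x)\,d(\sigma\boxplus\kappa)$ is the supremum of $\mathbb E\log(z-X-Y)-I(X;Y)$ over couplings of $X\sim\sigma$ and $Y\sim\kappa$. The mutual information $I$ is convex in the coupling when $\kappa$ is fixed, so this weakly continuous functional is concave in $\sigma$. We obtain Eq.~\eqref{random} by conditioning on the spectra, using Eq.~\eqref{mainF}, and applying Jensen's inequality to one spectrum at a time.

Fourth, there is a multiplicative form. For $A>0$, $B\ge0$ and $t>0$, with eigenvalue distributions $\mu_A$ and $\mu_B$,
\begin{multline}
\frac1N\langle\log\det(1+tAOBO^T)\rangle\\
\le\int\log(1+tx)\,d(\mu_A\boxtimes\mu_B)(x).\label{mult}
\end{multline}
This is Eq.~\eqref{mainF} for the summands $-A^{-1}$ and $-tB$ at $z=0$, after adding $N^{-1}\log\det A$ to both sides. On the free side one uses the multiplicativity of the Fuglede--Kadison determinant \cite{FK}.

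The exponent $(1-\beta)/2$ in Eq.~\eqref{mainF} cannot be increased. For two nonscalar $2\times2$ summands there is equality, and $F_\nu$ is strictly increasing in $\nu$. For $\beta=0$ and $d=2$, Eq.~\eqref{mainF} also follows from Ref.~\cite{AJ} and the permanent inequality of Carlen, Lieb and Loss \cite{CLL}, so our result can be viewed as a counterpart of theirs for the rotation groups. For $\beta=2$ we do not decide whether the unweighted average $F_0$ is always at least $F_\fr$.

We now prove Eqs.~\eqref{mainR}--\eqref{mainF}, beginning with two dimensions. In free probability the diagonal entries of the resolvent, taken in the eigenbasis of one summand, have the form $1/(\omega-a_j)$ with a single subordination parameter $\omega$ \cite{Biane}. For large matrices this holds approximately \cite{PV,Kar}. For $2\times2$ matrices we will see that it holds exactly. When $\beta=1$ this reflects the familiar model of two free projections of trace $1/2$ by two lines at a uniform angle.

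Let $D=\operatorname{diag}(a,b)$, and let $S$ be a $2\times2$ Hermitian matrix, real if $\beta=1$ and diagonal if $\beta=0$, with eigenvalues $s_1,s_2>\max(a,b)$. Let $Q$ be uniform on the $2\times2$ group of type $\beta$, and put $M=Q^\dagger SQ-D$. By invariance of $Q$ we may take $S$ diagonal. With $x_i=\sqrt{s_i-a}$, $y_i=\sqrt{s_i-b}$ and $w=|Q_{11}|^2$, expanding the determinant gives
\begin{equation}
\det M=w\,(x_1y_2)^2+(1-w)\,(x_2y_1)^2 .
\end{equation}
For $\nu=(1-\beta)/2$ the same answer then results for all three groups (see the Appendix):
\begin{equation}
\frac1\nu\log\mathbb E_Q(\det M)^\nu=2\log\frac{x_1y_2+x_2y_1}2 ,\label{two}
\end{equation}
where the left side means $\mathbb E_Q\log\det M$ if $\nu=0$.

Let a bar denote the normalized average over $Q$ with weight $(\det M)^\nu$. Since $(M^{-1})_{11}=-\partial_a\log\det M$ and $(M^{-1})_{22}=-\partial_b\log\det M$, differentiating Eq.~\eqref{two} yields
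\begin{equation}
\overline{(M^{-1})_{11}}=\frac{c}{x_1x_2},\qquad
\overline{(M^{-1})_{22}}=\frac{c}{y_1y_2},\label{entries}
\end{equation}
with $c=(x_1y_1+x_2y_2)/(x_1y_2+x_2y_1)$. Now
\begin{multline*}
(y_1y_2-x_1x_2)(x_1y_2+x_2y_1)\\
=x_1y_1(y_2^2-x_2^2)+x_2y_2(y_1^2-x_1^2),
\end{multline*}
and $y_i^2-x_i^2=a-b$. Hence $(y_1y_2-x_1x_2)/c=a-b$. It follows that one number $\omega>\max(a,b)$, depending continuously and symmetrically on $s_1,s_2$, satisfies both
\begin{equation}
\overline{(M^{-1})_{11}}=\frac1{\omega-a},\qquad
\overline{(M^{-1})_{22}}=\frac1{\omega-b}.\label{sub}
\end{equation}
For later use we note from Eq.~\eqref{entries} that
\begin{equation}
2\phi(\omega)=\phi(s_1)+\phi(s_2),\qquad \phi(s)=\log\frac{s-a}{s-b}.\label{phi}
\end{equation}

We turn to general $N$. Fix $z>\lambda_+$, write $\langle\cdot\rangle_\nu$ for the normalized average with weight $\det(z-H)^\nu$, and abbreviate $G=G_\nu(z)$. Fix a summand $A_k=\operatorname{diag}(a_1,\dots,a_N)$. In the basis formed by the columns of $U_k$, the matrix $z-H$ becomes $Y-A_k$, where
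\[
Y=U_k^\dagger\Big(z-\sum_{m\ne k}U_mA_mU_m^\dagger\Big)U_k .
\]
Define the positive numbers
\begin{equation}
g_j=\big\langle[(Y-A_k)^{-1}]_{jj}\big\rangle_\nu,\qquad\text{so that}\quad \frac1N\sum_jg_j=G .\label{gj}
\end{equation}

Choose a pair of indices $p=\{j,l\}$ and let $q$ be the set of the remaining ones. Put
\[
T=(Y-A_k)_{qq},\qquad S=Y_{pp}-Y_{pq}T^{-1}Y_{qp},
\]
with $S=Y$ if $N=2$, and let $D=\operatorname{diag}(a_j,a_l)$. The law of $U_k$ is unchanged if we multiply it on the right by an independent $Q$ acting on the two coordinates in $p$. This substitution leaves $T$ fixed and replaces $S$ by $Q^\dagger SQ$. By the Schur complement formula, $\det(z-H)$ becomes $\det T\,\det M$, with $M=Q^\dagger SQ-D$, and the $pp$ block of $(Y-A_k)^{-1}$ becomes $M^{-1}$.

Because $z>\lambda_+$, the matrix $M$ is positive definite for every $Q$. Choosing $Q$ to diagonalize $S$ in either order shows that $s_1,s_2>\max(a_j,a_l)$. We may therefore carry out the average over $Q$ first, using Eq.~\eqref{sub}. The substitution does not change the spectrum of $S$, so it does not change $\omega$, and we obtain
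\begin{equation}
g_j=\Big\langle\frac1{\omega-a_j}\Big\rangle_\nu,\qquad
g_l=\Big\langle\frac1{\omega-a_l}\Big\rangle_\nu .\label{pair}
\end{equation}
Here $\omega$ is a continuous function of $U_1,\dots,U_d$. It depends on the pair $p$, but it is the same random variable in both formulas.

Subtracting the two formulas gives
\begin{equation}
g_j-g_l=(a_j-a_l)(g_jg_l+C_{jl}),\label{diff}
\end{equation}
where $C_{jl}$ is the covariance of $1/(\omega-a_j)$ and $1/(\omega-a_l)$. If $\omega'$ is an independent copy of $\omega$ under the weighted law, then
\[
C_{jl}=\frac12\Big\langle\frac{(\omega-\omega')^2}{(\omega-a_j)(\omega'-a_j)(\omega-a_l)(\omega'-a_l)}\Big\rangle_\nu\ge0 ,
\]
with equality only if $\omega$ is almost surely constant. Define $\Lambda_j$ by $g_j=1/(\Lambda_j-a_j)$. Equation~\eqref{diff} becomes
\begin{equation}
\Lambda_j-\Lambda_l=-(a_j-a_l)\,\frac{C_{jl}}{g_jg_l}.\label{mono}
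\end{equation}
Thus $a_j\ge a_l$ implies $\Lambda_j\le\Lambda_l$. The subordination parameter, which in free probability is independent of $j$, is at finite $N$ a nonincreasing function of $a_j$.

To exploit this, let $K=K_k(G)$, which exceeds every $a_j$, and set $\delta_j=g_j-1/(K-a_j)$. By Eq.~\eqref{gj} and the definition of $K_k$ we have $\sum_j\delta_j=0$. The sign of $\delta_j$ is that of $K-\Lambda_j$. So if $\delta_j>0>\delta_l$, then $\Lambda_j<\Lambda_l$, and Eq.~\eqref{mono} forces $a_j>a_l$. The positive and negative parts of $\delta$ thus have equal mass, and the positive part sits at larger values of $a$. Consequently $\sum_ja_j\delta_j\ge0$, with equality only if every $\delta_j$ vanishes. In other words,
\begin{equation}
\frac1N\sum_ja_jg_j\ \ge\ \frac1N\sum_j\frac{a_j}{K-a_j}=G\,R_k(G),\label{one}
\end{equation}
with equality if and only if all the $\Lambda_j$ coincide.

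The left side of Eq.~\eqref{one} is $N^{-1}\langle\Tr U_kA_kU_k^\dagger(z-H)^{-1}\rangle_\nu$. Its sum over $k$ is
\[
\frac1N\big\langle\Tr H(z-H)^{-1}\big\rangle_\nu=zG-1 .
\]
Summing Eq.~\eqref{one} over $k$ and dividing by $G$ therefore proves Eq.~\eqref{mainR}.

Suppose next that $G<G_\fr(z)$. Since $G_\fr$ decreases continuously to zero, $G=G_\fr(z')$ for some $z'>z$. Then Eq.~\eqref{free} gives $1/G+\sum_kR_k(G)=z'>z$, contradicting Eq.~\eqref{mainR}. This proves Eq.~\eqref{mainG}. Both $F_\nu$ and $F_\fr$ equal $\log z+o(1)$ at infinity, so
\begin{equation}
F_\fr(z)-F_\nu(z)=\int_z^\infty\big[G_\nu(x)-G_\fr(x)\big]\,dx ,\label{int}
\end{equation}
and Eq.~\eqref{mainF} follows.

It remains to identify the cases of equality. If at most one $A_k$ is nonscalar, the eigenvalue distribution of $H$ is always $\mu$ and there is nothing to prove. Suppose that $N=2$ and exactly two summands are nonscalar. For either of them, $S=Y$ has a nonrandom spectrum, so $C_{12}=0$. For a scalar summand the $\Lambda_j$ coincide by Eq.~\eqref{mono}. Hence Eq.~\eqref{mainR} is an equality. The function $1/g+\sum_kR_k(g)$ is one-to-one for small $g>0$, so comparison with Eq.~\eqref{free} gives $G_\nu=G_\fr$ for large $z$. By analyticity this holds for all $z>\lambda_+$, and Eq.~\eqref{int} gives $F_\nu=F_\fr$.

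In the remaining cases, choose a nonscalar $A_k$ and a pair with $a_j>a_l$. We claim that $\omega$ is not almost surely constant. It is continuous and the weighted law has full support, so it suffices to exhibit two different values. Take $U_k=1$ and let the other $U_m$ be permutation matrices. Then $S=\operatorname{diag}(Y_{jj},Y_{ll})$. The function $\phi$ in Eq.~\eqref{phi}, with $a=a_j$ and $b=a_l$, is strictly increasing and strictly concave for $s>a_j$.

If $N\ge3$, place two distinct eigenvalues of another nonscalar summand at position $l$ and at a position outside $p$. Exchanging them changes $Y_{ll}$ but not $Y_{jj}$, and so changes $\omega$. If $N=2$, there are at least two other nonscalar summands. Arrange the eigenvalues of all of them in the same order, and then reverse one of them. This preserves $s_1+s_2$ and strictly decreases $|s_1-s_2|$, so $\omega$ changes by strict concavity.

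In both cases $C_{jl}>0$, so $\Lambda_j\ne\Lambda_l$, and Eqs.~\eqref{one} and \eqref{mainR} are strict for every $z>\lambda_+$. Equation~\eqref{free} then excludes equality in Eq.~\eqref{mainG}, and Eq.~\eqref{int} excludes it in Eq.~\eqref{mainF}. This finishes the proof.

\medskip
{\sl Appendix: Three Averages.} Equation~\eqref{two} states that, for $u,v>0$, the mean of order $\nu=(1-\beta)/2$ of $wu^2+(1-w)v^2$ is $[(u+v)/2]^2$. For $\beta=0$ the variable $w$ is $0$ or $1$ with equal probability, so the average of the square root is $(u+v)/2$. For $\beta=1$ we have $w=\cos^2\theta$ with $\theta$ uniform, and
\[
u^2\cos^2\theta+v^2\sin^2\theta=\Big|\frac{u+v}2+\frac{u-v}2\,e^{2i\theta}\Big|^2 .
\]
Since $|u-v|<u+v$, the mean value property of harmonic functions shows that the logarithm averages to $2\log[(u+v)/2]$. For $\beta=2$ the variable $w$ is uniform on $[0,1]$, and
\[
\int_0^1\frac{dw}{\sqrt{wu^2+(1-w)v^2}}=\frac2{u+v}.
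\]

\end{document}
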